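# A short proof of the wall laws in randomly rough pipes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higaki, Lu and Zhuge obtained Navier's wall law, with error $O(\varepsilon^{3/2})$, for laminar flow in a pipe with a random wall of John type. We give a short proof that uses neither large-scale regularity theory nor Green's functions. It yields Gaussian stochastic integrability from the spectral gap inequality alone, where exponential integrability was known. It also corrects the original statement: for roughness without mirror symmetry, the effective flow may contain a rigid rotation. An appendix shows that this term cannot be omitted.

## 1. Introduction

### Setting

The setting is that of [HLZ]. Use cylindrical coordinates $(x_1,r,\theta)$, let $0<\varepsilon\le10^{-3}$, and put
$$D^0=\{r<1\},\quad \Gamma=\{r=1\},\quad D^+=\{r<1+\varepsilon\},\quad I_k=D^+\cap\{k<x_1<k+1\},\quad \delta=1-r .$$
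For $z\in\Gamma$ let $S_R(z)=\{|x_1-z_1|<R,\ |\theta-\theta_z|<R,\ |r-1|<R\}$.

A bounded open set $J$ is an *$L$-John domain* if, for some $x_0\in J$, every $y\in J$ is joined to $x_0$ by an $L$-Lipschitz path $\gamma:[0,|y-x_0|]\to J$ with $\gamma(0)=y$ and $\operatorname{dist}(\gamma(t),\partial J)\ge t/L$. Fix $L$. A *rough pipe* is a domain $D$ with $D^0\subset D\subset D^+$ such that, for all $z\in\Gamma$ and $R\in[\varepsilon,1]$, some $L$-John domain $J_R(z)$ satisfies
$$D\cap S_R(z)\subset J_R(z)\subset D\cap S_{2R}(z).$$

A vector field $w$ is *admissible* if $\operatorname{div}w=0$ and $\eta(x_1)w\in H^1_0(D)$ for all $\eta\in C_c^\infty(\mathbb R)$. We extend it by zero. Its *flux* $\int w_1\,dx_2dx_3$ does not depend on $x_1$. The norm $\|f\|_{\rm uloc}=\sup_k\|f\|_{L^2(I_k)}$ defines $L^2_{\rm uloc}$ and $H^1_{\rm uloc}$. We consider
$$-\Delta u+u\cdot\nabla u+\nabla p=0\ \text{ in }D,\qquad u\in H^1_{\rm uloc}\text{ admissible with flux }\phi .\tag{NS}$$

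A law $\mathbb P$ on rough pipes is *stationary* if it is invariant under translations in $x_1$ and rotations in $\theta$. As in [HLZ], the $\sigma$-algebra is understood to make the solutions measurable. For a scalar random variable $X$, let $\operatorname{osc}_zX(D)$ be the oscillation of $X$ over all rough pipes whose boundary agrees with $\partial D$ outside $S_\varepsilon(z)$. The spectral gap inequality is
$$\operatorname{Var}X\le C_*\,\mathbb E\Big[\varepsilon^{-2}\int_\Gamma(\operatorname{osc}_zX)^2dz\Big].\tag{SG}$$
The logarithmic Sobolev inequality (LSI) has $\operatorname{Ent}(X^2)=\mathbb E[X^2\log (X^2/\mathbb EX^2)]$ on the left instead. Applying it to $1+tX$ and letting $t\to0$ gives (SG) for bounded $X$, which is all we use.

### The result

Put $\mu=2\phi/\pi$ and $U=(1-r^2)e_1$, so that $\mu U$ is the Hagen–Poiseuille flow.

**Theorem.** *There is $\phi_0=\phi_0(L)>0$ such that the following hold for $|\phi|<\phi_0$.*

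*(i) In every rough pipe, (NS) has a unique solution $u$, and*
$$\|u-\mu U\|_{\rm uloc}\le C|\phi|\varepsilon,\qquad \|\nabla(u-\mu U)\|_{\rm uloc}\le C|\phi|\varepsilon^{1/2}.$$

*(ii) Let $\mathbb P$ be stationary and satisfy (SG) or (LSI). There are $\alpha,\beta\in[-C,C]$, depending only on $\mathbb P$, with the following property. Set*
$$N=\big(1-r^2-\varepsilon\alpha(1-2r^2)\big)e_1+\varepsilon\beta\,r e_\theta,$$
$$\begin{aligned}X_k={}&\|u-\mu N\|_{L^2(D^0\cap I_k)}+\|\delta\,\nabla(u-\mu N)\|_{L^2(D^0\cap I_k)}\\&+\sup_{0<\ell\le1}\Big|p(ke_1)-p((k+\ell)e_1)-\frac{8\phi\ell}{\pi}(1-2\varepsilon\alpha)\Big| .\end{aligned}$$
*Then, for $\phi\ne0$,*
$$\sup_{k\in\mathbb R}\ \mathbb E\exp\Big(\frac{c\,X_k^2}{\phi^2\varepsilon^3}\Big)\le C .$$

*(iii) If $\mathbb P$ is also invariant under $x_3\mapsto-x_3$ or under $x_1\mapsto-x_1$, then $\beta=0$.*

*The constants $c,C>0$ depend only on $L$ and, in (ii), on $C_*$.*

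### Previous results and what is new

Jäger and Mikelić [JM] proved the rate $\varepsilon^{3/2}$ for periodic walls. For random Lipschitz channels in two dimensions, Basson and Gérard-Varet [BG] obtained $o(\varepsilon)$. Gérard-Varet [GV] then obtained $\varepsilon^{3/2}|\log\varepsilon|^{1/2}$ in mean square under finite range of dependence.

For pipes the best result, and the only proof I know, is that of Higaki, Lu and Zhuge [HLZ]. Their Theorem A is (i). Their Theorems B and C are the velocity and pressure parts of (ii), with the same $\alpha$, with exponential moments under (SG) and Gaussian moments under (LSI). This paper adds three things.

**A simpler proof.** The proof in [HLZ] starts from the large-scale Lipschitz theory of [HPZ] and from Saint-Venant principles. It then estimates the Green's function of the rough pipe, builds and normalizes boundary layers with it, and runs a separate concentration argument for each functional inequality. Here the regularity theory and the Green's function are replaced by one direct decay estimate, Proposition 3. The boundary layer comes from the Lax–Milgram lemma and a weighted energy inequality, and one concentration argument suffices. Apart from textbook tools, we use only the classical facts (F1) and (F2) below.

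**Gaussian moments under (SG).** We apply (SG) to the *square* of the error, so (LSI) needs no separate treatment.

**A correction.** Theorem B of [HLZ] is stated without the term $\varepsilon\beta re_\theta$. Section 3.3 there takes an invariant Stokes flow in $D^0$ to be parallel to $e_1$, which overlooks the rigid rotation $re_\theta$. By (ii) and the triangle inequality, that statement holds if and only if $\beta=O(\varepsilon^{1/2})$. We therefore recover it in every case where it is true, including all mirror-symmetric laws. The appendix, which is not used in the proof, gives stationary laws satisfying (LSI) with $\beta\ge c>0$. Theorems A and C need no correction.

Several ingredients have well-known origins. The energy estimates in a pipe go back to Ladyzhenskaya and Solonnikov [LS], and Lemma 1(a) is a weak Caccioppoli inequality as in [HPZ]. Lemma 2 is the Aubin–Nitsche trick, and duality was used for wall laws in [JM, BG]. The interpolation in Proposition 3 is in the spirit of Nash's inequality. Sensitivity estimates in homogenization follow Gloria and Otto [GO], and exponential moments from a spectral gap go back to Gromov and Milman [GM]. The cut-off in Lemma 4 and the passage from Stokes to Navier–Stokes follow ideas of [HLZ].

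## 2. Energy estimates

Integrals and norms $\|\cdot\|_s$ with no stated domain are over $D^+$, and matrix fields are extended by zero outside $D^+$. We write $(\nabla w)_{ij}=\partial_jw_i$ and $(a\otimes b)_{ij}=a_ib_j$, and take divergences row by row. A *Stokes flow* is a divergence-free field whose Laplacian is a gradient. Let $I_k^*=D^+\cap\{|x_1-k|<2\}$.

**(F1)** [ADM, DRS]. On an $L$-John domain $J$, every $g\in L^2(J)$ of mean zero is $\operatorname{div}b$ for some $b\in H^1_0(J)$ with $\|\nabla b\|_{L^2(J)}\le C(L)\|g\|_{L^2(J)}$. If $g\in C_c^\infty(J)$, one can take $b\in C_c^\infty(J)$. By duality, $\nabla p=\operatorname{div}T$ in $J$ implies $\inf_{c\in\mathbb R}\|p-c\|_{L^2(J)}\le C(L)\|T\|_{L^2(J)}$.

**(F2)** [Ga, Chapters IV and VI]. Let $-\Delta v+\nabla q=f$ and $\operatorname{div}v=0$. If this holds in the smooth pipe $D^+$ with $v=0$ on $\partial D^+$, then
$$\|v\|_{H^{j+2}(I_k)}\lesssim\|f\|_{H^j(I_k^*)}+\|\nabla v\|_{L^2(I_k^*)}\qquad(j=0,1).$$
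If it holds in an open set $O$, and $O'\Subset O$ and $1<s<\infty$, then $\|v\|_{W^{j+2,s}(O')}+\|\nabla q\|_{W^{j,s}(O')}\le C(\|f\|_{W^{j,s}(O)}+\|v\|_{W^{1,s}(O)})$.

For $R\le1/2$ we have $B(z,R)\subset S_{2R}(z)$, and always $S_R(z)\subset B(z,3R)$. Hence
$$D\cap B(z,R)\subset J_{2R}(z)\subset D\cap B(z,12R)\qquad(z\in\Gamma,\ \varepsilon\le R\le\tfrac12).\tag{1}$$
Define the core, the wall layer and the wall balls by
$$D^-=\{r<1-132\varepsilon\},\qquad\Lambda=D^+\setminus D^-,\qquad B_z=B(z,132\varepsilon)\quad(z\in\Gamma).$$
We use the Poincaré and Sobolev inequalities on $I_k$ freely. Integration along radii gives, for admissible $w$ and any $g\in H^1(I_k)$,
$$\|w\|_{L^2(\Lambda\cap I_k)}\lesssim\varepsilon\|\nabla w\|_{L^2(\Lambda\cap I_k)},\qquad\|g\|_{L^2(\Lambda\cap I_k)}\lesssim\varepsilon^{1/2}\|g\|_{H^1(I_k)}.\tag{2}$$
We also use the scale-invariant Sobolev inequality outside a ball $B$:
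$$\|g\|_{L^6(\mathbb R^3\setminus B)}\lesssim\|\nabla g\|_{L^2(\mathbb R^3\setminus B)}\qquad(g\in H^1(\mathbb R^3)).\tag{3}$$
Finally, a Stokes flow $h$ in $D^0$ is biharmonic, so with $\delta=\delta(x)$,
$$|h(x)|^2+\delta^2|\nabla h(x)|^2\lesssim\delta^{-3}\int_{B(x,\delta/2)}|h|^2 .\tag{4}$$

**Lemma 1.** *Let $T\in L^2_{\rm uloc}$ satisfy $\operatorname{div}T=\nabla p$ in $D$. Let $w$ be admissible and $\eta$ Lipschitz.*

*(a) If $\eta$ is supported in a ball $B(y,R)$ with $\varepsilon\le R\le1/6$, then*
$$\Big|\int\eta\,T:\nabla w\Big|\lesssim\big\||\nabla\eta|\,w\big\|_2\,\|T\|_{L^2(B(y,40R))}.$$

*(b) If $\eta=\eta(x_1)$ has compact support and $w$ has zero flux, then*
$$\Big|\int\eta\,T:\nabla w\Big|\lesssim\sum_{k\in\mathbb Z}\|\eta'w\|_{L^2(I_k)}\|T\|_{L^2(I_k^*)}.$$

*Proof.* By (F1), $p$ is square integrable on bounded parts of $D$. Testing with $\eta w$ gives
$$\int\eta\,T:\nabla w=\int_D w\cdot(p\nabla\eta-T\nabla\eta),$$
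and we may subtract any constant from $p$.

(a) It suffices to find a John domain between $D\cap B(y,R)$ and $D\cap B(y,40R)$. If $B(y,R)\subset D^0$, take the ball itself. Otherwise, if the ball meets $D$, then $B(y,R)\subset B(z,3R)$ for some $z\in\Gamma$ with $|y-z|\le2R$, and (1) applies.

(b) Since the flux vanishes, we may subtract a different constant from $p$ on each $I_k$. The four domains $J_1(z)$ with $z_1=k$ and $\theta_z\in\frac\pi2\mathbb Z$ lie in $I_k^*$ and cover $D\cap I_k$ up to a null set. Neighbouring ones overlap in volume $\gtrsim1$. So (F1) gives $\inf_c\|p-c\|_{L^2(D\cap I_k)}\lesssim\|T\|_{L^2(I_k^*)}$. ∎

Let $\omega(x_1)>0$ satisfy $|\omega'|\le\kappa\omega$ with $0<\kappa\le1$, and write $\|f\|_\omega=\|\omega f\|_2$. Apply (b) to $\eta=\omega^2\chi_n$, with cut-offs $\chi_n\uparrow1$ such that $|\chi_n'|\le\kappa$. For $w$ of zero flux, and provided the norms are finite, we get
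$$\Big|\int\omega^2\,T:\nabla w\Big|\le C_0\kappa\,\|T\|_\omega\|\nabla w\|_\omega,\qquad C_0=C_0(L)\ge1.\tag{5}$$

**The solution operator.** Consider the problem
$$\operatorname{div}(\nabla w-F)=\nabla p\ \text{ in }D,\qquad w\text{ admissible with zero flux}.\tag{6}$$
Put $\kappa_0=1/(2C_0)$ and $\omega_k=e^{-\kappa_0|x_1-k|}$, so that $\|f\|_{\rm uloc}\approx\sup_k\|f\|_{\omega_k}$. For $\kappa=\kappa_0$ and $T=\nabla w-F$, inequality (5) gives
$$\|\nabla w\|_\omega\le3\|F\|_\omega .\tag{7}$$

For $F\in L^2$, the Lax–Milgram lemma in the divergence-free subspace of $H^1_0(D)$ gives a solution $w=\mathcal SF$ of (6) with $\|\nabla w\|_2\le\|F\|_2$. It satisfies (7) for bounded weights, hence also for $1/\omega_k$ by monotone convergence.

For $F\in L^2_{\rm uloc}$, the truncations $F\mathbf 1_{\{|x_1|<n\}}$ converge in every norm $\|\cdot\|_{\omega_k}$. So $\mathcal S$ extends to a bounded map $L^2_{\rm uloc}\to H^1_{\rm uloc}$. By (7), $\mathcal SF$ is the only solution of (6) in $H^1_{\rm uloc}$.

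## 3. Decay of a disturbance at the wall

**Lemma 2.** *Let $F\in L^2$ vanish outside $\Lambda$, and let $w=\mathcal SF$. Then, for $\omega=1$ or $\omega=\omega_k$, and for all $f\in H^1(D^+)$,*
$$\|w\|_\omega\lesssim\varepsilon^{1/2}\|F\|_\omega,\tag{8}$$
$$\Big|\int f\cdot w\Big|\lesssim\big(\|\nabla w\|_{L^1(\Lambda)}+\varepsilon\|\nabla w\|_{3/2}\big)\,\|f\|_2^{1/2}\|f\|_{H^1}^{1/2}.\tag{9}$$

*Proof.* For $f\in L^2$, let $v\in H^1_0(D^+)$ solve the Stokes system with force $f$ in the smooth pipe. Write $f=\operatorname{div}\big((\int_0^{x_2}f\,dx_2)\otimes e_2\big)$ and apply (7) in $D^+$, which is itself a rough pipe with an absolute John constant. Together with (F2), this gives
$$\|\nabla v\|_{1/\omega}+\|\nabla^2v\|_{1/\omega}\lesssim\|f\|_{1/\omega},\qquad\|v\|_{H^3}\lesssim\|f\|_{H^1}.$$

Squeeze $v$ into the core by setting
$$\hat v(x)=(\lambda v_1,v_2,v_3)(x_1,\lambda x_2,\lambda x_3),\qquad\lambda=\frac{1+\varepsilon}{1-132\varepsilon}.$$
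Then $\hat v\in H^1_0(D^-)$ is divergence free. Since $F=0$ in $D^-$, we have $\int_{D^-}\nabla\hat v:\nabla w=0$. Therefore
$$\int f\cdot w=\int\nabla v:\nabla w=\int_\Lambda\nabla v:\nabla w+\int_{D^-}\nabla(v-\hat v):\nabla w .\tag{10}$$
As $\lambda=1+O(\varepsilon)$, we have $\|\nabla(v-\hat v)\|_{L^s(D^-\cap I_j)}\lesssim\varepsilon\|\nabla v\|_{W^{1,s}(I_j)}$ for $s=2,3$ and all $j$.

For (8), take $f=\omega^2w$ and $s=2$. By (10) and (2), $\|w\|_\omega^2\lesssim\varepsilon^{1/2}\|w\|_\omega\|\nabla w\|_\omega$. Now use (7).

For (9), take $s=3$ and use the Agmon and Gagliardo–Nirenberg inequalities:
$$\|\nabla v\|_\infty+\|\nabla v\|_{W^{1,3}}\lesssim\|v\|_{H^2}^{1/2}\|v\|_{H^3}^{1/2}.\qquad∎$$

The next proposition is the heart of the proof. Duality bounds $w$ by $\nabla w$ with a small factor, and Lemma 1 bounds $\nabla w$ by $w$ away from the source. Together they force the energy to stay within distance $O(\varepsilon)$ of the source.

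**Proposition 3.** *Let $F$ vanish outside $B_z$, with $\|F\|_2\le1$, and let $w=\mathcal SF$. Then*
$$\mathcal E(R):=\|\nabla w\|_{L^2(|x-z|>R)}\lesssim(\varepsilon/R)^{3/2}\quad\text{for all }R>0,\qquad\|\nabla w\|_{L^1(\Lambda)}\lesssim\varepsilon^{3/2}.$$

*Proof.* We have $\mathcal E\le1$, and $\mathcal E$ decays exponentially by (7). So there is a least $\rho\ge\varepsilon$ such that
$$\mathcal E(R)\le(\rho/R)^{3/2}\quad\text{for all }R>0 .$$
Apply Hölder's inequality on $B(z,\rho)$ and on the dyadic shells around it. Since $|\Lambda\cap B(z,R)|\lesssim\varepsilon R^2$, this gives
$$\|\nabla w\|_{L^1(\Lambda)}\lesssim\varepsilon^{1/2}\rho,\qquad\varepsilon\|\nabla w\|_{3/2}\lesssim\varepsilon\rho^{1/2}\le\varepsilon^{1/2}\rho .\tag{11}$$
It remains to show that $\rho\lesssim\varepsilon$.

Let $R\ge132\varepsilon$. Take $0\le\chi\le1$ with $\chi=0$ on $B(z,R)$, $\chi=1$ outside $B(z,2R)$ and $|\nabla\chi|\lesssim1/R$. By (3), $\|\chi^2w\|_{H^1}\lesssim\mathcal E(R)$. So (9) with $f=\chi^2w$, together with (11), gives $\|\chi w\|_2^2\lesssim\varepsilon^{1/2}\rho\,\|\chi w\|_2^{1/2}\mathcal E(R)^{1/2}$. That is,
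$$\|\chi w\|_2^3\lesssim\varepsilon\rho^2\,\mathcal E(R).\tag{12}$$

Next apply Lemma 1 to $T=\nabla w-F$, which equals $\nabla w$ outside $B(z,R)$.

- If $R\le5$, cover $\{|x-z|\ge4R\}$ by balls $B(y_j,R/80)$ centred in this set, such that the balls $B(y_j,R)$ have bounded overlap. Sum (a) over cut-offs equal to $1$ on $B(y_j,R/80)$ and supported in $B(y_j,R/40)$.
- If $R>5$, use (b) with a cut-off equal to $0$ for $|x_1-z_1|\le2R$ and to $1$ for $|x_1-z_1|\ge3R$. Compact support is unnecessary because $w\in H^1$.

In both cases
$$\mathcal E(4R)^2\lesssim R^{-1}\|\chi w\|_2\,\mathcal E(R).$$
Inserting (12) and the definition of $\rho$, we obtain
$$\mathcal E(4R)^2\lesssim R^{-1}(\varepsilon\rho^2)^{1/3}(\rho/R)^2=(\varepsilon/\rho)^{1/3}(\rho/R)^3 .$$
This also holds for $R<132\varepsilon$, where the right side is $\gtrsim1$. Hence $\mathcal E(R)^2\le C(\varepsilon/\rho)^{1/3}(\rho/R)^3$ for all $R>0$. By minimality, either $\rho=\varepsilon$ or $C(\varepsilon/\rho)^{1/3}\ge1$. ∎

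## 4. The Stokes flow in a rough pipe

Put
$$G=\mathbf 1_{D^+\setminus D^0}\nabla U,\qquad W=\mathcal SG,\qquad V=\mathbf 1_{D^0}U+W .$$
Then $\nabla V=\nabla U+(\nabla W-G)$ in $D^+$. So $V\in H^1_{\rm uloc}$ is an admissible Stokes flow in $D$ with flux $\pi/2$, and by (7) it is the only one. The normalized boundary layer of [HLZ] is $U-V$.

We have $\|G\|_{\rm uloc}\lesssim\varepsilon^{1/2}$. Hence (7), (8) applied to truncations of $G$, and (2) give, in turn,
$$\|\nabla(V-U)\|_{\rm uloc}\lesssim\varepsilon^{1/2},\qquad\|V-U\|_{\rm uloc}\lesssim\varepsilon,\qquad\|\mathbf 1_\Lambda V\|_{\rm uloc}\lesssim\varepsilon^{3/2}.\tag{13}$$

Let $F$ be as in Proposition 3 and let $G_n$ be a truncation of $G$. Both $\int F:\nabla\mathcal SG_n$ and $\int G_n:\nabla\mathcal SF$ equal $\int\nabla\mathcal SF:\nabla\mathcal SG_n$. Letting $n\to\infty$ gives $|\int F:\nabla W|\lesssim\|\nabla\mathcal SF\|_{L^1(\Lambda)}\lesssim\varepsilon^{3/2}$. Since $F$ is arbitrary and $\nabla U$ is bounded on $D^0$,
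$$\|\nabla V\|_{L^2(B_z)}\lesssim\varepsilon^{3/2}\qquad(z\in\Gamma).\tag{14}$$

**Lemma 4.** *Let $D,\tilde D$ be rough pipes whose boundaries agree outside $S_\varepsilon(z)$, with Stokes flows $V,\tilde V$. Let $\mathcal S$ be the solution operator of $D$. There is $F$ vanishing outside $B_z$ such that*
$$\tilde V-V=\mathcal SF\ \text{ in }D^-,\qquad\|F\|_2\lesssim\varepsilon^{3/2}.$$
*Moreover, for $x\in D^0$,*
$$|\tilde V(x)-V(x)|^2\lesssim\frac{\varepsilon^6}{\delta(x)\,|x-z|^3}.\tag{15}$$

*Proof.* First, the pipes coincide outside $S_{3\varepsilon}(z)\subset B(z,9\varepsilon)$. Indeed, let $y\in D\setminus(D^0\cup S_{3\varepsilon}(z))$ have radial projection $y'\in\Gamma$. The connected set $J_\varepsilon(y')\subset D$ contains $y$ and meets $D^0$. It avoids $S_\varepsilon(z)$, hence $\partial\tilde D$, so it lies in $\tilde D$. The same holds with the pipes exchanged.

Next we move fields from one pipe to the other. Let $\zeta=0$ on $B(z,10\varepsilon)$ and $\zeta=1$ outside $B(z,11\varepsilon)$, with $|\nabla\zeta|\lesssim1/\varepsilon$. If $\varphi$ is admissible in $D$, then $\operatorname{div}(\zeta\varphi)=\operatorname{div}((\zeta-1)\varphi)$ has mean zero and vanishes outside $\tilde D\cap B(z,11\varepsilon)$. By (1) and (F1), it equals $\operatorname{div}b$ with $b\in H^1_0(\tilde D\cap B_z)$. The field $\varphi^\sharp=\zeta\varphi-b$ is admissible in $\tilde D$, equals $\varphi$ outside $B_z$, and satisfies
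$$\|\nabla(\varphi^\sharp-\varphi)\|_2\lesssim\|\nabla\varphi\|_{L^2(B_z)}.$$
Here we used Poincaré's inequality, as $\varphi$ vanishes on a fixed fraction of $B_z$. Let $\flat$ denote the same operation from $\tilde D$ to $D$.

The field $w=\tilde V^\flat-V$ is admissible in $D$ with zero flux. For divergence-free $\varphi\in C_c^\infty(D)$ we have $\int\nabla V:\nabla\varphi=0=\int\nabla\tilde V:\nabla\varphi^\sharp$. Thus
$$\int\nabla w:\nabla\varphi=\int\nabla(\tilde V^\flat-\tilde V):\nabla\varphi+\int\nabla\tilde V:\nabla(\varphi-\varphi^\sharp).$$
By (14) in $\tilde D$, this is bounded by $C\varepsilon^{3/2}\|\nabla\varphi\|_{L^2(B_z)}$. By the Riesz theorem it equals $\int F:\nabla\varphi$ for some $F$ as in the statement. So $w=\mathcal SF$.

Now $h=\tilde V-V=\mathcal SF+(\tilde V-\tilde V^\flat)$ lies in $H^1(\mathbb R^3)$, and its last term vanishes outside $B_z$. By (3), (14) and Proposition 3,
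$$\|h\|_{L^6(\mathbb R^3\setminus B(z,R))}\lesssim\varepsilon^3R^{-3/2}\qquad(R>0).$$
The ball $B(x,\delta/2)$ lies outside $B(z,|x-z|/2)$. So (4) and Hölder's inequality give (15). ∎

## 5. Mean and fluctuations

Let $\mathbb P$ be stationary and satisfy (SG).

**The mean.** By uniqueness of $V$, the mean $\bar V=\mathbb EV$ is invariant under translations and rotations. It is a Stokes flow in $D^0$, hence smooth there, and incompressibility gives $\bar V_r=0$. The field
$$\Delta\bar V=(\Delta\bar V_1)e_1+(\Delta\bar V_\theta-r^{-2}\bar V_\theta)e_\theta$$
is a gradient. So its $e_\theta$-component vanishes and its $e_1$-component is constant. Hence, in $D^0$,
$$\bar V=U-\varepsilon(\alpha+\alpha'r^2)e_1+\varepsilon\beta\,re_\theta .$$
This defines $\alpha$ and $\beta$. By (13), the numbers $\alpha,\alpha',\beta$ are bounded and $\int_{I_0\setminus D^0}V_1=O(\varepsilon^2)$. The flux of $\bar V$ through $D^0$ is therefore $\pi/2+O(\varepsilon^2)$, which means $\alpha'=-2\alpha+O(\varepsilon)$. Thus
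$$|\bar V-N|\lesssim\varepsilon^2\quad\text{in }D^0 .\tag{16}$$

If $\mathbb P$ is invariant under $x_3\mapsto-x_3$, then $\bar V_\theta=-\bar V_\theta$. The same holds for $x_1\mapsto-x_1$, because the reflected flow must be multiplied by $-1$ to restore its flux. This proves (iii).

**The fluctuations.** Fix $k$, put $\omega=\omega_k$, and define
$$Z=\varepsilon^{-3}\int_{D^-}\omega^2|V-\bar V|^2 .$$
By (13), $Z$ is a bounded random variable. By (13), (16) and the bound $|N|\lesssim\varepsilon$ in $\Lambda$,
$$\|V-N\|_\omega^2\lesssim\varepsilon^3(1+Z).\tag{17}$$

**Proposition 5.** $\mathbb E\,e^{cZ}\le C$.

*Proof.* Put $a(z)=\varepsilon^3\int_{D^-}\omega^2\delta^{-1}|x-z|^{-3}dx$. Since $\int_\Gamma|x-z|^{-3}dz\lesssim1/\delta(x)$,
$$\varepsilon^{-2}\int_\Gamma a(z)\,dz\lesssim\varepsilon\int_{D^-}\omega^2\delta^{-2}\lesssim1 .\tag{18}$$
Apply (SG) to the components of $V(x)$, use (15), and integrate against $\omega^2\,dx$. By (18), $\mathbb EZ\lesssim1$.

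For $D,\tilde D,F$ as in Lemma 4,
$$Z(\tilde D)-Z(D)=2\varepsilon^{-3}\int f\cdot\mathcal SF+\varepsilon^{-3}\int_{D^-}\omega^2|\mathcal SF|^2,\qquad f=\mathbf 1_{D^-}\omega^2(V-\bar V).$$
The last term is $\lesssim\min(1,a(z))$, by (8) and (15).

For the first term, $\|f\|_2\lesssim\varepsilon$ by (13), and $\mathcal S:L^2(\Lambda)\to L^2$ has norm $\lesssim\varepsilon^{1/2}$ by (8). So the field $A=\varepsilon^{-3/2}\mathcal S^*f\in L^2(\Lambda)$ has norm $\lesssim1$. It depends on $D$, but not on $z$ or $\tilde D$. We conclude that
$$\operatorname{osc}_zZ\lesssim\|A\|_{L^2(B_z)}+\min(1,a(z)).$$
By Fubini's theorem and (18), every rough pipe satisfies
$$\sup_z\operatorname{osc}_zZ\lesssim1,\qquad\varepsilon^{-2}\int_\Gamma(\operatorname{osc}_zZ)^2dz\lesssim1 .$$

Let $Y=e^{tZ}$ with $0<t\le1$. Then $\operatorname{osc}_zY\lesssim tY\operatorname{osc}_zZ$, so (SG) gives $\operatorname{Var}Y\le Ct^2\,\mathbb EY^2$. By Markov's inequality, $Y\le M:=e^{2\mathbb EZ}$ with probability at least $1/2$. Hence $\mathbb EY\le M+(2\operatorname{Var}Y)^{1/2}$, and
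$$\mathbb EY^2\le2M^2+5\operatorname{Var}Y\le2M^2+5Ct^2\,\mathbb EY^2 .$$
Choose $t$ with $5Ct^2\le1/2$. ∎

## 6. Proof of the Theorem

**Existence.** We have $\|a\otimes b\|_{L^2(I_k)}\lesssim\|a\|_{H^1(I_k)}\|b\|_{H^1(I_k)}$. So for small $|\mu|$, the map $v\mapsto V+\mu\mathcal S(v\otimes v)$ is a contraction of the unit ball around $V$ in $H^1_{\rm uloc}$. Its fixed point $v$ gives a solution $u=\mu v$ of (NS) with $\|u\|_{H^1_{\rm uloc}}\lesssim|\phi|$.

**Uniqueness.** Let $\tilde u$ be another solution, of any size. Apply (5) with
$$w=\tilde u-u,\qquad T=\nabla w-u\otimes w-w\otimes\tilde u,\qquad\omega=e^{-\kappa|x_1|}.$$
Since $\int\omega^2(w\otimes\tilde u):\nabla w=-\int\omega\omega'\tilde u_1|w|^2$, we get
$$\|\nabla w\|_\omega^2\le C\big(|\phi|+\kappa+\kappa\|\tilde u\|_{H^1_{\rm uloc}}\big)\|\nabla w\|_\omega^2 .$$
If $C\phi_0\le1/2$, a small enough $\kappa$ gives $w=0$.

**Velocity.** Let $P$ be either $U$ or $N$, and put $d=v-P$ in $D^+$. The field $P\cdot\nabla P$ equals $0$ or $-(\varepsilon\beta)^2re_r$, which is a gradient. So $\mathcal S(P\otimes P)=0$, and
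$$d=(V-P)+w,\qquad w=\mu\,\mathcal S(d\otimes P+P\otimes d+d\otimes d).$$
Since $\|d\|_{H^1_{\rm uloc}}\lesssim1$, (13) gives $\|d\|_{H^1_{\rm uloc}}\lesssim\varepsilon^{1/2}+|\mu|\|d\|_{H^1_{\rm uloc}}$. For small $\phi_0$ this yields $\|d\|_{H^1_{\rm uloc}}\lesssim\varepsilon^{1/2}$. On each $I_j$, therefore,
$$\|d\otimes d\|_{L^2}\le\|d\|_{L^2}^{1/2}\|d\|_{L^6}^{3/2}\lesssim\|d\|_{L^2}+\varepsilon^{3/2}.$$
Let $\omega=\omega_k$. By (7), $\|w\|_\omega+\|\nabla w\|_\omega\lesssim|\mu|(\|d\|_\omega+\varepsilon^{3/2})$. Also $V-P$ is a Stokes flow in $D^0$, so integrating (4) gives $\|\mathbf 1_{D^0}\delta\nabla(V-P)\|_\omega\lesssim\|V-P\|_\omega$. Absorbing the term $|\mu|\|d\|_\omega$, we obtain
$$\|d\|_\omega+\|\mathbf 1_{D^0}\,\delta\nabla d\|_\omega\lesssim\|V-P\|_\omega+\varepsilon^{3/2}.\tag{19}$$
With $P=U$, this and (13) complete the proof of (i).

**Pressure.** Take $P=N$ and $\mu\neq0$. The flow $\mu N$ solves the Navier–Stokes equations with pressure
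$$p^N=-4\mu(1-2\varepsilon\alpha)x_1+\tfrac12(\mu\varepsilon\beta r)^2 .$$
Its drop over a length $\ell$ of the axis is $(8\phi\ell/\pi)(1-2\varepsilon\alpha)$. The function $q=(p-p^N)/\mu$ satisfies
$$-\Delta d+\nabla q=-\mu(N\cdot\nabla d+d\cdot\nabla N+d\cdot\nabla d)\quad\text{in }O=\{r<\tfrac12,\ |x_1-k|<2\}.$$
Apply the interior estimate (F2) on shrinking subdomains with $(j,s)=(0,\frac32)$, $(0,2)$ and $(1,2)$. Because $\|d\|_{H^1(O)}\lesssim1$, Sobolev's inequality bounds the right side by $C\|d\|_{H^1(O)}$ at each step. The same bound follows for $\nabla q$ in $H^1\subset L^6$ near the segment from $ke_1$ to $(k+1)e_1$. By Morrey's inequality, it also holds for the oscillation of $q$ on that segment.

The left side of (19) controls $\|d\|_{H^1(O)}$. So (19) and (17) give
$$X_k^2\lesssim\phi^2\big(\|V-N\|_\omega^2+\varepsilon^3\big)\lesssim\phi^2\varepsilon^3(1+Z),$$
and Proposition 5 proves (ii). ∎

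## Appendix. The rotation cannot be omitted

It is well known that oblique grooves deflect a viscous flow; see [KBS] for periodic walls. We verify this within the present hypotheses.

**Proposition 6.** *There are $L,C_*,c>0$ such that, for every small $\varepsilon$, some stationary law satisfies (LSI) and has $\beta\ge c$.*

For these laws, by (ii), omitting the rotation leaves an $L^2$ error of order $|\phi|\varepsilon$ with probability tending to one.

*Proof.* **Step 1: a planar gap.** In the $(s,y)$-plane let $\Sigma=\{y>0\}\cup(-1,1)^2$. Let $m$ be the best constant in
$$\Big|\int\psi(s,0)\,ds\Big|\le m\|\nabla\psi\|_{L^2(\mathbb R^2)},\qquad\psi\in C_c^\infty(\Sigma).$$
Integrating $\partial_y\psi$ over $(-1,1)\times(-1,0)$ shows that $0<m\le\sqrt2$. By cutting off, with Poincaré's inequality on large annuli, the inequality extends to all finite-energy $\psi$ that vanish outside $\Sigma$.

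We claim that for some $n\ge2$, every field $\Phi=(\Phi_s,\Phi_y)\in H^1((-n,n)^2)$ vanishing outside $\Sigma$ satisfies
$$\Big|\int\Phi_s(s,0)\,ds\Big|\le(1-\tfrac1n)\,m\,\|\nabla\Phi\|+n\|\operatorname{div}\Phi\|,\tag{20}$$
with norms in $L^2((-n,n)^2)$. Otherwise, take counterexamples with $\|\nabla\Phi^n\|=1$. Their left sides are at most $\sqrt2$, so their divergences tend to zero. A local weak limit $\Phi$ is divergence free, with $\|\nabla\Phi\|_{L^2(\mathbb R^2)}\le1$ and $|\int\Phi_s(s,0)ds|\ge m$. The definition of $m$ forces $\|\nabla\Phi_s\|_{L^2(\mathbb R^2)}=1$ and $\nabla\Phi_y=0$. Then $\partial_s\Phi_s=0$, which is impossible for a function of finite nonzero energy.

**Step 2: a long groove.** Fix $b$ with $(1-\frac1n)m<b<m$. Choose $\psi\in C_c^\infty(\Sigma)$ of unit energy with $\int\psi(s,0)ds>b$. Subtracting a wide flat bump and renormalizing, we may assume $\int_\Sigma\psi=0$. Then $\psi=\operatorname{div}\Psi$ with $\Psi\in C_c^\infty(\Sigma)$. Take $n'\ge n$ such that $(-n',n')^2$ contains the support of $\Psi$.

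In $(t,s,y)$-space, attach to $\{y>0\}$ the groove $(0,M)\times(-1,1)\times(-1,0]$, and let $Q=(-1,M+1)\times(-n',n')^2$. Take cut-offs $\chi\in C_c^\infty(0,M)$ and $\chi_1\in C_c^\infty(-1,M+1)$, equal to $1$ on $[1,M-1]$ and on $[0,M]$ respectively, with derivatives bounded independently of $M$.

The field $\varphi^0=(\chi\psi,-\chi'\Psi)$ is divergence free. It has $\int_{y=0}\varphi^0_t\ge b(M-2)$ and energy at most $M+C$.

On the other hand, let $\varphi\in H^1(Q)$ be divergence free and vanish outside the grooved half-space. Put $\Phi=\int\chi_1\,(\varphi_s,\varphi_y)\,dt$. Then $\|\nabla\Phi\|\le\sqrt{M+2}\,\|\nabla\varphi\|_{L^2(Q)}$. Moreover $\operatorname{div}\Phi=\int\chi_1'\varphi_t\,dt$ has norm at most $C\|\nabla\varphi\|_{L^2(Q)}$, with $C$ independent of $M$.

Apply (20) to $\Phi$ and fix $M$ large. We obtain constants $m_+>m_->0$ such that, for all such $\varphi$,
$$\int_{y=0}\varphi_t^0\ge m_+\|\nabla\varphi^0\|_{L^2(Q)},\qquad\Big|\int_{y=0}\varphi_s\Big|\le m_-\|\nabla\varphi\|_{L^2(Q)}.\tag{21}$$

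**Step 3: the law.** Near $z\in\Gamma$, measure $x_1$ and $\theta$ from $z$ and use the chart
$$(t,s,y)=\frac1{\sigma\varepsilon}\Big(\frac{x_1+\theta}{\sqrt2},\ \frac{x_1-\theta}{\sqrt2},\ \frac{1-r^2}2\Big).$$
Fix $\sigma>0$ so small that the copy of $Q$ lies in $B(z,\varepsilon/20)$. The Jacobian is constant, so push-forward preserves incompressibility. After scaling, the chart is $O(\varepsilon)$-close to an isometry in $C^2$. By Poincaré's inequality, it changes the energies in (21) by factors $1+O(\varepsilon)$.

Take a Poisson process of intensity $\varepsilon^{-2}$ on $\Gamma$. At each of its points that has no other point within distance $\varepsilon/10$, attach a groove to $D^0$. This law is stationary, the copies of $Q$ are disjoint, and the mean number of grooves per unit length is $\nu\approx\varepsilon^{-2}$. The John condition holds uniformly: take for $J_R(z)$ the union of $D^0\cap S_{3R/2}(z)$ and the grooves that meet $S_R(z)$.

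Partition $\Gamma$ into cells of diameter at most $\varepsilon/10$ and area $\approx\varepsilon^2$. The process is independent on different cells. Resampling one cell changes the pipe only inside $S_\varepsilon(z)$, for any $z$ in that cell. Every probability measure satisfies
$$\operatorname{Ent}(X^2)\le\operatorname{Var}(X^2)/\mathbb EX^2\le2(\sup X-\inf X)^2 .$$
So tensorization of entropy over the cells gives (LSI), uniformly in $\varepsilon$.

**Step 4: the rotation.** Let $\mathcal H$ be the Hilbert space of random admissible fields of zero flux that are stationary in $x_1$, with norm $\|\varphi\|^2=\mathbb E\int_{I_0}|\nabla\varphi|^2$. For $\xi$ a constant combination of $e_1$ and $e_\theta$, define $l_\xi\in\mathcal H$ by
$$\langle l_\xi,\varphi\rangle=\mathbb E\int_{\Gamma\cap I_0}\varphi\cdot\xi .$$
Radial integration gives $\|l_\xi\|\lesssim\varepsilon^{1/2}|\xi|$.

Let $\tau_\pm=(e_1\pm e_\theta)/\sqrt2$. For $\tau_+$, test with the field that has a copy of $\varphi^0$ at every groove. For $\tau_-$, sum the second inequality of (21) over the grooves, using stationarity and Cauchy–Schwarz. This gives
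$$\|l_{\tau_+}\|^2\ge(m_+^2-C\varepsilon)\,\nu(\sigma\varepsilon)^3,\qquad\|l_{\tau_-}\|^2\le(m_-^2+C\varepsilon)\,\nu(\sigma\varepsilon)^3 .$$

The field $W$ of Section 4 lies in $\mathcal H$. Apply (5) to $T=\nabla W-G$ and $\varphi\in\mathcal H$ with $\omega=e^{-\kappa|x_1|}$. Take expectations, divide by $\int_{\mathbb R}\omega^2$, and let $\kappa\to0$. This yields
$$\langle W,\varphi\rangle=\mathbb E\int_{I_0}G:\nabla\varphi=2\langle l_{e_1},\varphi\rangle+4\,\mathbb E\int_{I_0\setminus D^0}\varphi_1 .$$
By (2), $\|W-2l_{e_1}\|\lesssim\varepsilon^{3/2}$. Since $\mathbb EW_\theta=\varepsilon\beta$ on $\Gamma$,
$$2\pi\varepsilon\beta=\langle l_{e_\theta},W\rangle=2\langle l_{e_\theta},l_{e_1}\rangle+O(\varepsilon^2)=\|l_{\tau_+}\|^2-\|l_{\tau_-}\|^2+O(\varepsilon^2)\ge c\,\varepsilon$$
for small $\varepsilon$. ∎
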